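\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ex}{{\rm ex}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}

\title{Special simplices and shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The special $d$-simplex $S_d^r$ is the $r$-uniform hypergraph formed by taking the $d$-subsets of a $(d+1)$-set and adding $r-d$ private vertices to each of them. Frankl and F\"uredi conjectured in 1987 that if $r\ge d+1$ and $n$ is large, then an $n$-vertex $r$-uniform hypergraph with no copy of $S_d^r$ has at most $\binom{n-1}{r-1}$ edges. They proved this when $r\ge d+3$ and when $d=2$.

Here we decide all remaining cases except $(r,d)=(4,3)$. We prove the conjecture for $r=d+2$, together with uniqueness and stability, by applying the canonical Ramsey theorem to lists on the shadow. We also show that the conjecture is false whenever $r=d+1\ge5$.
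\end{abstract}

\section{Introduction}

An {\em $r$-graph} is a collection of $r$-element sets, called edges. We write $\ex_r(n,F)$ for the largest size of an $n$-vertex $r$-graph with no copy of $F$. Let $r\ge d+1\ge2$. The {\em special $d$-simplex} $S_d^r$ has the $d+1$ edges
\[ (C\setminus\{x\})\cup P_x \qquad (x\in C), \]
where $C$ is a set of size $d+1$, the {\em core}, and the {\em petals} $P_x$ are sets of size $r-d$ that are disjoint from $C$ and from each other. Thus $S_1^r$ is a pair of disjoint edges, and $S_2^r$ is the expansion of a triangle.

No vertex belongs to every edge of $S_d^r$. Hence the {\em full star}, which consists of all $r$-sets through a fixed vertex, is $S_d^r$-free, and
\begin{equation}\label{star}
\ex_r(n,S_d^r)\ge\binom{n-1}{r-1}.
\end{equation}
For $d=1$ and $n\ge 2r$, equality in \eqref{star} is the Erd\H os--Ko--Rado theorem~\cite{EKR}. Chv\'atal~\cite{C} proposed to extend that theorem by forbidding all $d$-simplices, that is, all families of $d+1$ edges with empty intersection in which any $d$ edges intersect. He settled the case $r=d+1$. Frankl and F\"uredi~\cite{FF} proved Chv\'atal's conjecture for large $n$, and suggested that it is enough to forbid the special simplex.

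\begin{conjecture}[Frankl--F\"uredi~\cite{FF}]\label{conj}
Let $r\ge d+1\ge3$ and let $n$ be sufficiently large. Then $\ex_r(n,S_d^r)=\binom{n-1}{r-1}$, and the full star is the only extremal $r$-graph.
\end{conjecture}

They verified Conjecture~\ref{conj} for $r\ge d+3$ by the delta-system method, and for $d=2$ and all $r\ge3$. Cs\'ak\'any and Kahn~\cite{CK} used homology to obtain the bound for $(r,d)=(3,2)$ and all $n\ge6$. Keller and Lifshitz~\cite{KL} obtained it when $C(d)\le r\le n/C(d)$, for a large constant $C(d)$. The general theorem of F\"uredi and Jiang~\cite{FJ} on hypergraph trees also applies to $S_d^r$ only when $r\ge d+3$. As far as we know, no case with $d\ge3$ and $r\le d+2$ had been decided. See~\cite{MV} for a survey of related problems.

\subsection{Results}

The two remaining values of $r$ behave differently. For $r=d+2$ the conjecture is true.

\begin{theorem}\label{main}
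Let $d\ge2$ and $r=d+2$. For all sufficiently large $n$,
\[ \ex_r(n,S_d^r)=\binom{n-1}{r-1}, \]
and the full star is the only extremal $r$-graph.
\end{theorem}

For $r=d+1\ge5$ it fails for every $n>r$.

\begin{theorem}\label{main2}
Let $r=d+1\ge5$. For every $n>r$,
\[ \binom{n-1}{r-1}<\ex_r(n,S_d^r)\le\binom{n}{r-1}. \]
Moreover, $\ex_r(n,S_d^r)-\binom{n-1}{r-1}=\Omega\big(n^{\lfloor (r-5)/3\rfloor}\big)$ as $n\to\infty$.
\end{theorem}

Together with~\cite{FF}, these theorems decide Conjecture~\ref{conj} for all pairs $(r,d)$ other than $(4,3)$. We do not settle that pair; it is discussed in Section~\ref{remarks}.

Our method comes from the work of Kostochka, Mubayi and Verstra\"ete~\cite{KMV} on expansions of trees in triple systems, another problem just beyond the reach of delta-systems. They regard the vertices extending a member of the shadow as a list of colors, and use random sampling and the canonical Ramsey theorem to find a complete subgraph of the shadow on which the lists follow a simple pattern. We also borrow their full subgraph lemma and their weighting by reciprocals of codegrees. Weight counts of this kind already appear in~\cite{FF}.

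For $r=d+2$ we use a weighting on two levels of the shadow. It shows that, in a nearly extremal $r$-graph, almost every list is determined by a set of size $r-2$, and this excludes every canonical pattern except the constant one. For $r=d+1$ a second pattern survives, in which the list of a set is determined by its first vertex. That pattern produces the counterexamples.

Section~\ref{basic} collects three standard lemmas. Section~\ref{ramsey} contains the application of the canonical Ramsey theorem, and Section~\ref{cleaning} describes the links in an $S_{r-2}^r$-free $r$-graph. Theorems~\ref{main} and~\ref{main2} are proved in Sections~\ref{proof1} and~\ref{proof2}. The latter uses only Lemma~\ref{hall} and can be read on its own.

\bigskip

{\bf Notation and terminology.} Let $H$ be an $r$-graph on a vertex set $V$ of size $n$. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$. The {\em link} of $X\subset V$ is $H(X)=\{e\setminus X: X\subset e\in H\}$, and we write $H(v)$ for $H(\{v\})$. The $r$-graph $H-v$ consists of the edges avoiding $v$. The {\em shadow} $\partial H$ is the family of $(r-1)$-sets contained in edges of $H$. The {\em list} of an $(r-1)$-set $f$ is
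\[ L(f)=L_H(f)=\{y\in V\setminus f: f+y\in H\}. \]
SDR stands for system of distinct representatives. In asymptotic statements, $r$ is fixed and $n\to\infty$.

\section{Shadows and representatives}\label{basic}

The first lemma is the $r$-uniform version of the full subgraph lemma of~\cite{KMV}.

\begin{lemma}\label{full}
If $|H|>D|\partial H|$, then $H$ has a non-empty subgraph $F$ with $|L_F(f)|>D$ for all $f\in\partial F$.
\end{lemma}

\begin{proof}
As long as some $(r-1)$-set lies in at least one and at most $D$ of the remaining edges, delete these edges. Each member of $\partial H$ is used at most once, so some edge survives.
\end{proof}

\begin{lemma}\label{hall}
If the finite sets $A_1,\dots,A_m$ have no SDR, then $\sum_{i=1}^m 1/(|A_i|+1)\ge1$.
\end{lemma}

\begin{proof}
By Hall's theorem, for some $j\ge1$ there are $j$ of the sets whose union has at most $j-1$ elements. Each of them contributes at least $1/j$.
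\end{proof}

We also need Lov\'asz's form~\cite{L} of the Kruskal--Katona theorem.

\begin{lemma}\label{kk}
If $F$ is a $p$-graph with $|F|=\binom xp$ for a real number $x\ge p$, then $|\partial F|\ge\binom{x}{p-1}$.
\end{lemma}

\section{Lists and the canonical Ramsey theorem}\label{ramsey}

\begin{theorem}[Erd\H os--Rado~\cite{ER}]\label{canonical}
For all $p$ and $t$ there is $M$ with the following property. For every coloring of the $p$-subsets of an ordered $M$-set, with any number of colors, there are a $t$-subset $U$ and a set $J\subset\{1,\dots,p\}$ such that two subsets $\{a_1<\dots<a_p\}$ and $\{b_1<\dots<b_p\}$ of $U$ have the same color if and only if $a_i=b_i$ for all $i\in J$.
\end{theorem}

The next lemma is how we will find a vertex of large degree.

\begin{lemma}\label{popular}
For every $p\ge2$ there is $\eta>0$ such that the following holds for large $n$. Let $\mathcal G$ consist of all but at most $\eta n^p$ of the $p$-subsets of an $n$-set $V$, and let $\chi$ be a coloring of $\mathcal G$. Suppose that each $f\in\mathcal G$ has a $(p-1)$-subset $g$ such that all members of $\mathcal G$ containing $g$ have the same color. Then some color is used more than $\eta n^p$ times.
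\end{lemma}

\begin{proof}
Take $M$ from Theorem~\ref{canonical} with $t=2p$, and let $\eta=1/(5\,p!\,M^{2p})$. Suppose that no color is used more than $\eta n^p$ times. Choose a sequence $W$ of $M$ distinct vertices uniformly at random.

For a fixed set of $p$ positions, the corresponding subset of $W$ lies outside $\mathcal G$ with probability at most $\eta n^p/\binom np\le2\,p!\,\eta$. For two fixed disjoint sets of $p$ positions, the corresponding subsets both lie in $\mathcal G$ and have the same color with probability at most $\eta n^p/\binom{n-p}p\le2\,p!\,\eta$. There are at most $2M^{2p}$ such events, so for some $W$ none of them occurs. Then all $p$-subsets of $W$ are colored, and disjoint ones have different colors.

Let $U=\{u_1<\dots<u_{2p}\}\subset W$ and $J$ be given by Theorem~\ref{canonical}. As $U$ contains two disjoint $p$-sets, $J\ne\emptyset$. Apply the hypothesis to $f=\{u_2,\dots,u_{p+1}\}$ to obtain $g=\{g_1<\dots<g_{p-1}\}$. The sets
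\[ \{u_1<g_1<\dots<g_{p-1}\}\quad\mbox{and}\quad\{g_1<\dots<g_{p-1}<u_{2p}\} \]
have the same color, but they differ in every position. This contradicts $J\neq\emptyset$.
\end{proof}

\section{Cleaning lemmas}\label{cleaning}

In this section and the next, $r\ge4$, $S=S_{r-2}^r$ and $K=3r$, and $H$ is an $S$-free $r$-graph on $V$. The core of $S$ has $r-1$ vertices and its petals are pairs, so $S$ has $3(r-1)<K$ vertices. Note that the link of an $(r-2)$-set is a graph.

\begin{definition}
An $(r-1)$-set $f$ is {\em heavy} if $|L(f)|\ge2K$. An $(r-2)$-set $g$ is {\em wide} if $H(g)$ has a matching of size $K$, and {\em narrow} otherwise. For an $(r-2)$-set $g$, let
\[ Y(g)=\{y\in V\setminus g: g+y\mbox{ is heavy}\}. \]
\end{definition}

In other words, $Y(g)$ is the set of vertices of degree at least $2K$ in $H(g)$.

\begin{lemma}\label{narrow}
If $g$ is narrow, then
\begin{enumerate}
\item[{\rm(a)}] $|Y(g)|<K$;
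\item[{\rm(b)}] $|H(g)|\le2Kn$;
\item[{\rm(c)}] all but at most $5K^2$ edges of $H(g)$ have exactly one end in $Y(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $K$ vertices of degree at least $2K$ can be matched greedily to $K$ other vertices, which proves (a). The vertices of a maximal matching form a vertex cover $X$ of $H(g)$ with $|X|<2K$, which proves (b). At most $K^2$ edges lie inside $Y(g)$. An edge that avoids $Y(g)$ has an end in $X$ of degree less than $2K$, so there are at most $4K^2$ such edges. This proves (c).
\end{proof}

\begin{lemma}\label{embed}
Let $C\subset V$ be any $(r-1)$-set.
\begin{enumerate}
\item[{\rm(a)}] The sets $Y(g)\setminus C$, where $g$ ranges over the narrow subsets of $C$, have no SDR. In particular, $C$ has a narrow subset.
\item[{\rm(b)}] If $C=g+v$ and all $(r-2)$-subsets of $C$ containing $v$ are wide, then every edge of $H$ containing $g$ contains $v$.
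\end{enumerate}
\end{lemma}

\begin{proof}
If either statement fails, we build a copy of $S$ with core $C$. Fewer than $K$ vertices are in use at any stage. A wide set has $K$ disjoint edges in its link, so it can always be given an unused petal. It therefore suffices to find disjoint petals outside $C$ for the other $(r-2)$-subsets of $C$.

For (a), suppose that $(y_g)$ is an SDR. Each $g+y_g$ is heavy, so we can greedily choose distinct vertices $z_g\in L(g+y_g)$ that avoid $C$ and all the representatives. The pairs $\{y_g,z_g\}$ are the required petals. For (b), if $g\subset e\in H$ and $v\notin e$, use $e\setminus g$ as the petal of $g$.
\end{proof}

\begin{lemma}\label{shadow}
Every $H'\subset H$ satisfies $|H'|\le2K|\partial H'|$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{full} gives a non-empty $F\subset H'$ with $|L_F(f)|>2K$ for all $f\in\partial F$. Take $C\in\partial F$, and let $g$ be any $(r-2)$-subset of $C$. The graph $F(g)$ is non-empty, and all its non-isolated vertices have degree more than $2K$. Hence $|Y(g)|\ge K$, and $g$ is wide by Lemma~\ref{narrow}(a). So $C$ has no narrow subset, contrary to Lemma~\ref{embed}(a).
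\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof1}

We first prove the following stability theorem, and then deduce the exact result.

\begin{theorem}\label{stability}
Let $r\ge4$. If $H$ is an $n$-vertex $S_{r-2}^r$-free $r$-graph with $|H|\ge(1-o(1))\binom n{r-1}$, then some vertex lies in all but $o(n^{r-1})$ edges of $H$.
\end{theorem}

\subsection{Weighting the shadow}

Let $H$ be as in Theorem~\ref{stability}. Call $e\in H$ {\em regular} if, for each narrow $g\subset e$, exactly one of the two vertices of $e\setminus g$ lies in $Y(g)$. By Lemma~\ref{narrow}(c), only $O(n^{r-2})$ edges are not regular.

For an $(r-1)$-set $f\subset V$, let $\lambda(f)$ be the number of narrow subsets of $f$. By Lemma~\ref{embed}(a) we have $1\le\lambda(f)\le r-1$. Define
\[ \omega(f)=\frac1{\lambda(f)}\sum_{\substack{g\subset f\\ g\ {\rm narrow}}}\frac{|Y(g)\cap L(f)|}{|Y(g)|}, \]
where a term with $Y(g)=\emptyset$ is taken to be zero. Clearly $\omega(f)\le1$.

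\begin{claim}\label{weights}
The number of regular edges is at most $\sum_f\omega(f)$, where $f$ ranges over all $(r-1)$-subsets of $V$. In particular,
\begin{equation}\label{asymptotic}
|H|\le\binom n{r-1}+O(n^{r-2}).
\end{equation}
\end{claim}

\begin{proof}
For each $f$, each narrow $g\subset f$ and each $x\in Y(g)\cap L(f)$, give weight $1/(\lambda(f)|Y(g)|)$ to the edge $f+x$. The total weight given out is $\sum_f\omega(f)$. We show that each regular edge $e$ receives at least $1$.

Let $Z=\{z\in e: e-z\mbox{ is heavy}\}$. Regularity says that whenever $e-x-z$ is narrow, exactly one of $x$ and $z$ lies in $Z$. Since $e$ has a narrow subset, $Z\ne\emptyset$. If $x\in e\setminus Z$, then each narrow subset of $e-x$ has the form $e-x-z$ with $z\in Z$. Therefore
\begin{equation}\label{lambda}
\lambda(e-x)\le|Z|\qquad\mbox{for all }x\in e\setminus Z.
\end{equation}

Fix $z\in Z$ and put $C=e-z$. Suppose that $x\in C$ and $g=C-x$ is narrow. Then $x\notin Z$. Also $x\in Y(g)$, because $C$ is heavy, and so $|Y(g)\setminus C|=|Y(g)|-1$. Lemmas~\ref{embed}(a) and~\ref{hall} now give
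\begin{equation}\label{one}
\sum_{\substack{x\in C\\ C-x\ {\rm narrow}}}\frac1{|Y(C-x)|}\ge1.
\end{equation}
For each $x$ in this sum, take $f=e-x$ and $g=e-x-z$. Then $x\in Y(g)\cap L(f)$, so by \eqref{lambda} the triple $(f,g,x)$ gives $e$ weight at least $1/(|Z||Y(g)|)$. By \eqref{one}, these weights add up to at least $1/|Z|$. Different $z\in Z$ give different triples, so $e$ receives at least $1$ in total.
\end{proof}

Call an $(r-1)$-set $f$ {\em good} if $\omega(f)=1$, $f$ is not heavy, and every edge containing $f$ is regular.

\begin{claim}\label{good}
All but $o(n^{r-1})$ of the $(r-1)$-subsets of $V$ are good. If $f$ is good, then $L(f)=Y(g)\ne\emptyset$ for every narrow $g\subset f$.
\end{claim}

\begin{proof}
If $\omega(f)<1$, then $\omega(f)\le1-1/(rK)$ by Lemma~\ref{narrow}(a). By Claim~\ref{weights} and the lower bound on $|H|$, this happens for only $o(n^{r-1})$ sets $f$. A heavy set has a narrow subset $g$, and so equals $g+y$ for some $y\in Y(g)$. Hence there are at most $Kn^{r-2}$ heavy sets. Finally, only $O(n^{r-2})$ sets of size $r-1$ lie in edges that are not regular. This proves the first statement.

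Let $f=g+z$ be good, with $g$ narrow. From $\omega(f)=1$ we get $\emptyset\ne Y(g)\subset L(f)$. Conversely, let $y\in L(f)$. The edge $g+z+y$ is regular, and $z\notin Y(g)$ because $f$ is not heavy. Hence $y\in Y(g)$.
\end{proof}

\subsection{Finding the center}

\begin{claim}\label{center}
There is a vertex $v$ with $|H(v)|>\eta n^{r-1}$, where $\eta>0$ depends only on $r$.
\end{claim}

\begin{proof}
Color each good set $f$ by its list $L(f)$. Every good set has a narrow subset $g$, and by Claim~\ref{good} all good sets containing $g$ have the color $Y(g)$. So Lemma~\ref{popular} applies with $p=r-1$, and more than $\eta n^{r-1}$ good sets have the same list. This list is non-empty, and we may take $v$ to be any of its elements.
\end{proof}

For a given vertex $v$, call an $(r-3)$-set $h\subset V-v$ {\em thin} if $h+v$ is narrow. Lemmas~\ref{narrow}(b) and~\ref{embed}(b) give the following two facts, for any choice of $v$.

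\begin{enumerate}
\item[(T1)] A thin set lies in at most $2Kn$ members of $H(v)$.
\item[(T2)] If an $(r-2)$-set $g\subset V-v$ has no thin subset, then every edge containing $g$ contains $v$.
\end{enumerate}

\begin{claim}\label{all}
The vertex $v$ of Claim~\ref{center} satisfies $|H(v)|=(1-o(1))\binom{n-1}{r-1}$.
\end{claim}

\begin{proof}
Let $F$ consist of the members of $H(v)$ that have no thin subset, and write $|F|=\alpha\binom{n-1}{r-1}$. By (T1), $|H(v)\setminus F|=O(n^{r-2})$. In particular, $\alpha$ is bounded away from zero.

By Lemma~\ref{kk}, the family $\partial F$ contains a proportion at least $\alpha^{(r-2)/(r-1)}-o(1)$ of the $(r-2)$-subsets of $V-v$. A random $(r-2)$-subset of a random $(r-1)$-set is uniformly distributed. So at least the same proportion of the $(r-1)$-subsets of $V-v$ contain a member of $\partial F$.

Let $f\subset V-v$ be a good set containing some $g\in\partial F$, and take $y\in L(f)$. Since $g$ has no thin subset, (T2) shows that $y=v$. Thus $f\in H(v)$. Almost all $(r-1)$-sets are good, so
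\[ \alpha\ge\alpha^{(r-2)/(r-1)}-o(1). \]
The function $\alpha^{(r-2)/(r-1)}-\alpha$ is continuous and positive on $(0,1)$. As $\alpha$ is bounded away from zero, it follows that $\alpha=1-o(1)$.
\end{proof}

Claim~\ref{all} and \eqref{asymptotic} give $|H-v|=o(n^{r-1})$, which proves Theorem~\ref{stability}. \qed

\subsection{The exact result}

Suppose that Theorem~\ref{main} fails for infinitely many $n$. For these $n$ there is an $S$-free $r$-graph $H$ with $|H|\ge\binom{n-1}{r-1}$ that is not a full star. Let $v$ be given by Theorem~\ref{stability}, and let $H'=H-v$. Then $H'\ne\emptyset$. Let $\mu$ be the number of $(r-1)$-subsets of $V-v$ that are not in $H(v)$. The lower bound on $|H|$ gives
\begin{equation}\label{mu}
\mu\le|H'|=o(n^{r-1}).
\end{equation}

By (T1), each thin set lies in at least $\binom{n-r+2}2-2Kn\ge n^2/3$ of these $\mu$ sets. Each of the $\mu$ sets has fewer than $r^2$ subsets of size $r-3$. Hence there are at most $3r^2\mu/n^2$ thin sets. By (T2), every member of $\partial\partial H'$ contains a thin set, so
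\[ |\partial\partial H'|\le\frac{3r^2\mu}{n}=o(n^{r-2}). \]
Write $|\partial H'|=\binom x{r-1}$ with $x\ge r-1$. Lemma~\ref{kk} gives $\binom x{r-2}\le|\partial\partial H'|$, and therefore $x=o(n)$. By Lemma~\ref{shadow} and \eqref{mu},
\[ |H'|\le2K\binom x{r-1}\le2Kx\binom x{r-2}\le\frac{6Kr^2x}{n}\,\mu\le\frac12|H'| \]
for large $n$. This contradicts $H'\ne\emptyset$. \qed

\section{Proof of Theorem~\ref{main2}}\label{proof2}

For $r\ge2$, write $S_r=S_{r-1}^r$. This $r$-graph has $2r$ vertices. Its core has size $r$, and its petals are single vertices. Thus an $r$-graph $H$ contains $S_r$ if and only if there is an $r$-set $C$, not necessarily an edge, for which the sets
\begin{equation}\label{lists}
L_H(C-x)\setminus C\qquad(x\in C)
\end{equation}
have an SDR.

The upper bound is the standard weight count. If $H$ is $S_r$-free and $e\in H$, then Lemma~\ref{hall}, applied to the sets \eqref{lists} with $C=e$, gives $\sum_{x\in e}1/|L(e-x)|\ge1$. Summing over all edges,
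\[ |H|\le\sum_{f\in\partial H}|L(f)|\cdot\frac1{|L(f)|}=|\partial H|\le\binom n{r-1}. \]

For the lower bound we add three vertices at a time. Almost all the new edges have two $(r-1)$-subsets with lists of size two, so they waste very little in the count above.

\begin{lemma}\label{step}
For $r\ge5$ and $m\ge1$,
\[ \ex_r(m+3,S_r)\ge\ex_r(m,S_r)+3\binom m{r-2}+\ex_{r-3}(m,S_{r-3}). \]
\end{lemma}

\begin{proof}
Let $A$ be an $S_r$-free $r$-graph and $B$ an $S_{r-3}$-free $(r-3)$-graph on the same $m$-set $X$. Let $T=\{a,b,c\}$ be disjoint from $X$, and define
\[ H=A\ \cup\ \{e\subset X\cup T: |e|=r,\ |e\cap T|=2\}\ \cup\ \{T\cup e: e\in B\}. \]
Then $|H|=|A|+3\binom m{r-2}+|B|$, and no edge of $H$ meets $T$ in exactly one vertex. Let $C$ be any $r$-subset of $X\cup T$. We check that the sets \eqref{lists} have no SDR.

\medskip
{\bf Case 1:} $C\cap T=\emptyset$. Here $L_H(C-x)=L_A(C-x)$ for all $x\in C$, so an SDR would give a copy of $S_r$ in $A$.

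\medskip
{\bf Case 2:} $|C\cap T|=1$, say $C\cap T=\{a\}$. For each of the $r-1\ge3$ vertices $x\in C-a$ we have $L_H(C-x)=\{b,c\}$. These lists have no SDR.

\medskip
{\bf Case 3:} $|C\cap T|=2$, say $C\cap T=\{a,b\}$. Both $L_H(C-a)\setminus C$ and $L_H(C-b)\setminus C$ equal $\{c\}$.

\medskip
{\bf Case 4:} $T\subset C$. Let $C'=C\setminus T$. Here $L_H(C-x)=L_B(C'-x)$ for all $x\in C'$, so an SDR would give a copy of $S_{r-3}$ in $B$ with core $C'$.

\medskip
Hence $H$ is $S_r$-free. Taking $A$ and $B$ extremal proves the lemma.
\end{proof}

For $r\ge2$ and $n\ge1$, let
\[ \Delta_r(n)=\ex_r(n,S_r)-\binom{n-1}{r-1}. \]
By \eqref{star}, $\Delta_r(n)\ge0$. Vandermonde's identity and Pascal's rule give
\begin{align*}
\binom{m+2}{r-1}&=\binom{m-1}{r-1}+3\binom{m-1}{r-2}+3\binom{m-1}{r-3}+\binom{m-1}{r-4}\\
&=\binom{m-1}{r-1}+3\binom m{r-2}+\binom{m-1}{r-4}.
\end{align*}
Subtracting this from Lemma~\ref{step}, we obtain
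\begin{equation}\label{recursion}
\Delta_r(m+3)\ge\Delta_r(m)+\Delta_{r-3}(m)\qquad\mbox{for }r\ge5\mbox{ and }m\geq 1.
\end{equation}
In particular, an advantage over the star is kept when three vertices are added.

Let $r\ge5$ and $m\in\{r+1,r+2,r+3\}$. Since $m<2r$, the complete $r$-graph on $m$ vertices is $S_r$-free, and so $\Delta_r(m)=\binom{m-1}r\ge1$. These three values of $m$ cover all residues modulo $3$. By \eqref{recursion}, $\Delta_r(n)\ge1$ for all $n>r$.

This also proves $\Delta_r(n)=\Omega(n^{\lfloor(r-5)/3\rfloor})$ for $r\in\{5,6,7\}$. For $r\ge8$, iterating \eqref{recursion} and using induction on $r$ gives
\[ \Delta_r(n)\ge\sum_{1\le i\le n/6}\Delta_{r-3}(n-3i)=\Omega\big(n\cdot n^{\lfloor(r-8)/3\rfloor}\big)=\Omega\big(n^{\lfloor(r-5)/3\rfloor}\big). \]
This completes the proof of Theorem~\ref{main2}. \qed

\section{Concluding Remarks}\label{remarks}

$\bullet$ The pair $(r,d)=(4,3)$ remains open. The construction of Lemma~\ref{step} is valid for $r=4$ if we take $B=\emptyset$, since in Case 4 the set $T$ then has an empty list. It gives only
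\[ \Delta_4(m+3)\ge\Delta_4(m)-1. \]
Starting from $\Delta_4(7)=15$, this beats the star for $n=10,13,\dots,49$. Taking $A$ to be a full star gives, for all large $n$, an $S_4$-free $4$-graph with $\binom{n-1}3-1$ edges that is not contained in a star. We expect Conjecture~\ref{conj} to hold for this pair, but these examples show that a proof has very little room.

\medskip

$\bullet$ Theorem~\ref{stability} has no analogue for $r=d+1\ge4$. Iterating the construction from a bounded vertex set gives $S_r$-free $r$-graphs with $(1-o(1))\binom n{r-1}$ edges and maximum degree $O(n^{r-2})$. Order the vertices so that the triples $T$ added later come first. Then a typical $(r-1)$-set has list $T-a$, where $a$ is its first vertex and $T$ is the triple containing $a$. This is the pattern $J=\{1\}$ of Theorem~\ref{canonical}.

\medskip

$\bullet$ For $r\ge5$, Theorem~\ref{main2} places $\Delta_r(n)$ between $\Omega(n^{\lfloor(r-5)/3\rfloor})$ and $\binom{n-1}{r-2}$. We do not know its order of magnitude. In particular, is $\Delta_5(n)$ bounded, and is $\Delta_r(n)=\Theta(n^{r-2})$ when $r$ is large?

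\end{document}
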